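# Double point manifolds of odd Euler characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** The double points of a self-transverse immersion $M^{k+d}\looparrowright\mathbb R^{2k+d}$ form a closed $d$-manifold. For $d=2$, Asadi-Golmankhaneh and Eccles found the codimensions $k$ in which its Euler characteristic can be odd. We treat every $d$. We give an arithmetic condition which is necessary whenever $2k+d$ is not a power of 2. For $k\ge d$ it is sufficient if $k$ is even or $d\equiv0,4,6,10 \bmod 16$, and in general outside at most two residue classes of $2k+d$ modulo a power of 2 exceeding $d$. For $d=4$ we settle every codimension.

The obstructions come from Pontrjagin squares and real $K$-theory. The examples are built from complex Grassmannians and an iterated mapping torus construction.

## 1 Introduction

Let $f\colon M^{k+d}\looparrowright\mathbb R^n$, with $n=2k+d$ and $k\ge1$, be a self-transverse immersion of a closed smooth manifold. The unordered pairs of distinct points with the same image form a closed $d$-manifold $\Delta=\Delta(f)$, the *double point manifold*. We ask when $\chi(\Delta)$ can be odd, and so take $d$ to be even and positive.

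Surfaces were first studied by Szűcs [16]. Asadi-Golmankhaneh and Eccles [2] corrected his result, proving that for $d=2$ odd Euler characteristic occurs exactly when $n\equiv4\bmod 8$ or $n$ is a power of 2.

Write $n_2$ for the largest power of 2 dividing $n$. Call $(n,d)$ *admissible* in the following cases:

- $d\equiv2\bmod4$ and $4\le n_2\le d+2$;
- $d\equiv4\bmod8$ and $n_2=2$;
- $d\equiv8\bmod16$ and $n_2\ne4$;
- $d\equiv0\bmod16$.

Let $Q$ be the least power of 2 greater than $d$. Call an admissible pair *exceptional* if the pair of least residues $(n\bmod Q,\ d\bmod16)$ is one of
$$(2,8),\quad(2,12),\quad(6,12),\quad(4,14),\quad(8,14),\quad(8,2).$$

**Theorem 1.1** *Let $d>0$ be even, $k\ge1$ and $n=2k+d$.*

(a) *If some self-transverse immersion $M^{k+d}\looparrowright\mathbb R^n$ has $\chi(\Delta)$ odd, then $(n,d)$ is admissible or $n$ is a power of $2$.*

(b) *If $k\ge d$ and $(n,d)$ is admissible and not exceptional, then such an immersion exists.*

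There are no exceptional pairs with $k$ even, or with $d\equiv0,4,6,10\bmod16$. For instance, if $d=6$, $k\ge6$ and $k+3$ is not a power of 2, then odd Euler characteristic occurs exactly for $k\equiv1,3,7\bmod8$. In dimension four no restriction on $k$ is needed.

**Theorem 1.2** *For $k\ge1$, some self-transverse immersion $M^{k+4}\looparrowright\mathbb R^{2k+4}$ has $\chi(\Delta)$ odd if and only if $k$ is odd or $k+2$ is a power of $2$.*

Sections 2 and 3 contain the cohomological tools and the constructions common to all cases. The theorems are proved for even $k$ in Section 4 and for odd $k$ in Sections 5 and 6. Section 7 relates them to earlier work and lists what remains open.

## 2 The characteristic numbers of the double point manifold

Cohomology has $\mathbb Z/2$ coefficients unless stated otherwise. Put $h=d/2$, and let $\alpha\in\pi_n^SMO(k)$ correspond to $f$ under the Pontrjagin–Thom construction.

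We identify $\tilde H^*MO(k)$ with the symmetric polynomials in $x_1,\dots,x_k$ divisible by $U=x_1\cdots x_k$. Let $\bar w=\prod(1+x_a)$, $w=\bar w^{-1}$ and $v=Sq^{-1}w$. On $M$ these are the normal Stiefel–Whitney class, the tangent Stiefel–Whitney class and the Wu class. Evaluation on $\alpha$ is written $\langle yU\rangle=y[M]$. It vanishes on the image of each $Sq^i$ with $i>0$, and in particular on every square $(yU)^2$.

Let $\pi\colon\tilde\Delta\to\Delta$ be the double cover by ordered pairs, $L$ its line bundle and $t=w_1(L)$. There is a natural map $\Delta\to M\times M\times_{\mathbb Z/2}S^\infty$. For homogeneous $x,y\in H^*M$, let $Px\in H^*\Delta$ be the pull-back of the external square of $x$, and let $[x,y]=\pi_!(x\otimes y)$. We use the standard identities
$$t[x,y]=0,\qquad [x,y]^2=[x^2,y^2],\qquad P(xy)=Px\,Py,$$
$$P(x+y)=Px+Py+[x,y]\quad(|x|=|y|),\qquad Sq^1Px=|x|\,tPx+[x,Sq^1x].$$

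Since $\tilde\Delta$ is cut out by $f(p)-f(p')=0$, we have $T\Delta\oplus nL\cong(TM\times TM)/(\mathbb Z/2)$. Hence
$$w(\Delta)=\sum_i(1+t)^{-k-i}Pw_i+\sum_{i<j}[w_i,w_j].\tag{1}$$
Here we have used the usual formula for the Stiefel–Whitney class of an extended square. It can be checked on $BO\times BO$ and $BO\times\mathbb RP^\infty$, which together detect the cohomology of the extended square. In particular, $w_1(\Delta)=kt+[1,w_1]$.

Let $\mathcal P\colon H^p(-;\mathbb Z/2)\to H^{2p}(-;\mathbb Z/4)$ be the Pontrjagin square. Part (a) below is Herbert's formula [8], and part (b) is a form of an observation of Morita [12].

**Lemma 2.1** (a) *If $|x|+|y|=d$, then $[x,y][\Delta]=xy\bar w_k[M]$. For characteristic classes $x,y$ this is $\langle xyU^2\rangle$.*

(b) *If $4\mid n$, $n\ge8$ and $y\in H^hBO(k)$, then $2\,Py[\Delta]=\langle\mathcal P(yU)\rangle$ in $\mathbb Z/4$.*

**Proof** (a) The map $f\times f$ meets the diagonal of $\mathbb R^n$ transversely along $\tilde\Delta$. It meets it cleanly along the diagonal of $M$, with excess bundle the normal bundle of $f$. The total intersection class in $H_d(M\times M)$ is zero.

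(b) Put $p=n/2$ and $\Theta=yU$. The immersed manifold $\Delta$ represents the stable Hopf invariant $H(\alpha)\in\pi_n^SD_2MO(k)$ [10]. So $Py[\Delta]$ is the value on $H(\alpha)$ of the external square of $\Theta$.

Both sides are therefore defined and natural for any space $X$ with $\Theta\in H^pX$ and $\alpha\in\pi^S_{2p}X$, and we may take $X=K(\mathbb Z/2,p)$. The metastable EHP sequence shows that $H\colon\pi_{2p}^SX\to\pi^S_{2p}D_2X=\mathbb Z/2$ is an isomorphism. Thus the left side is the non-zero homomorphism $\mathbb Z/2\to\mathbb Z/4$. So is the right side, because $\mathcal P(\iota_1+\iota_2)$ takes the value 2 on the framed manifold $S^p\times S^p$. ∎

The next lemma uses Wood's conjugation trick [19].

**Lemma 2.2** *Suppose that $4\mid n$ and $n$ is not a power of $2$. Let $F_{ab}$ be homogeneous polynomials of degree $n/2-1$, indexed $\Sigma_k$-equivariantly by the unordered pairs $\{a,b\}$, such that $U$ divides $x_ax_bF_{ab}$. Then $\langle\sum_{a<b}x_ax_bF_{ab}^2\rangle=0$.*

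**Proof** Put $p=n/2-1$ and let $\overline{Sq}{}^i$ be the conjugate of $Sq^i$. Since $F_{ab}^2=Sq^pF_{ab}$, the Cartan formula gives
$$\sum_{a<b} x_ax_bF_{ab}^2=\sum_{i\ge0}Sq^i\Big(\sum_{a<b}\overline{Sq}{}^{p-i}(x_ax_b)\,F_{ab}\Big).$$
Each inner sum lies in $\tilde H^*MO(k)$, so only $i=0$ can contribute. The class $\overline{Sq}{}^p(x_ax_b)$ is the sum of the monomials $x_a^{2^r}x_b^{2^s}$ with $2^r+2^s=n/2+1$. There are none, since $n/2$ is even and not a power of 2. ∎

## 3 Manifolds which occur as double point manifolds

In this section $d\ge0$ may be odd, and $n\equiv d\bmod2$ may be negative. An *$(n,d)$-manifold* is a closed $d$-manifold $N$ with a line bundle $L$ such that
$$TN+\rho\xi=n\quad\text{in }KO(N),\qquad\rho=1+L,$$
for some virtual bundle $\xi$, necessarily of rank $k=(n-d)/2$. We again write $t=w_1(L)$. Since $L-1$ has order a power of 2, $N$ is also an $(n\pm2^j,d)$-manifold for all large $j$.

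This structure, and the figure eight construction in the next lemma, are familiar from the bordism theory of immersions [4, 9, 16].

**Lemma 3.1** *Let $N$ be an $(n,d)$-manifold with $k\ge1$. Suppose that $\xi$ is represented by a $k$-plane bundle, as it always is when $k\ge d$. Then there is a self-transverse immersion $M^{k+d}\looparrowright\mathbb R^n$ with $\chi(\Delta)\equiv\chi(N)\bmod2$.*

**Proof** By Hirsch's theorem, $N$ has a self-transverse immersion $g$ in $\mathbb R^n$ with normal bundle $\xi\oplus L\xi$. Map $M=S(\xi\oplus L)$ into a thin tubular neighbourhood by $(u,s)\mapsto(u,s\otimes u)$. On each fibre this is Whitney's immersion $S^k\looparrowright\mathbb R^{2k}$ with one double point.

After a small perturbation, the double point manifold is the disjoint union of $N$ and an $S^k\times S^k$-bundle over $\Delta(g)$. The latter has even Euler characteristic. ∎

Let $\mathbb Z/2$ act on the Grassmannian $G_2(\mathbb C^{2p})$ by conjugation, and let $\sigma$ be the sign representation. Let $V$ be the tautological bundle and $\mathfrak u$ its bundle of skew-Hermitian endomorphisms. Multiplication by $i$ gives equivariant real isomorphisms $\sigma V^*\cong V^*$ and $\operatorname{End}V\cong\mathfrak u\oplus\sigma\mathfrak u$. So, in equivariant $KO$-theory,
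$$TG_2(\mathbb C^{2p})=2pV^*-\operatorname{End}V=(1+\sigma)(pV^*-\mathfrak u).\tag{2}$$

**Lemma 3.2** *If there is an $(n,d)$-manifold of odd Euler characteristic, then there is an $(n,d+16)$-manifold of odd Euler characteristic. In particular, there is one whenever $16\mid d$.*

**Proof** Let $\tilde N$ be the double cover defined by $L$. By (2), $\tilde N\times_{\mathbb Z/2}G_2(\mathbb C^6)$ is an $(n,d+16)$-manifold, and its Euler characteristic is $15\chi(N)$. A point is an $(n,0)$-manifold for every even $n$. ∎

To change $n$ we use substitutes for projective spaces. A *model* of dimension $e$ and *defect* $\delta$ is a $(\delta-e-2,e)$-manifold $(N,L)$ which is bordant, in $\mathfrak N_e(\mathbb RP^\infty)$, to $\mathbb RP^e$ with its tautological bundle. The space $\mathbb RP^e$ itself has defect 0.

**Lemma 3.3** *Let $N$ be an $(n,d)$-manifold whose line bundle is induced by a map to $\mathbb RP^e$. If there is a model $N'$ of dimension $e$ and defect $\delta$, then $(N,L)$ is bordant to an $(n+\delta,d)$-manifold.*

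**Proof** Take the transverse fibre product of $N$ and $N'$ over $\mathbb RP^e$. It is bordant to $(N,L)$, because $N'\to\mathbb RP^e$ is bordant to the identity. Its tangent bundle $T=TN+TN'-(e+1)L+1$ satisfies $T+\rho(\xi+\xi'+e+1)=n+\delta$. ∎

For $s\ge2$ put $e_s=\lfloor2^{s+2}/3\rfloor$, so that $e_2,e_3,e_4,\dots=5,10,21,\dots$.

**Proposition 3.4** *If $s\ge2$, $e\le e_s$ and $2^{s+1}\mid\delta$, then there is a model of dimension $e$ and defect $\delta$.*

The proof is an induction. The next two lemmas provide its step and its start.

**Lemma 3.5** *A model of dimension $e$ and defect $\delta$ gives a model of defect $2\delta$, of dimension $2e+1$ if $e$ is even and $2e$ if $e$ is odd.*

**Proof** Let $N$ be the model and $n=\delta-e-2$. Let $W$ be the mapping torus of the interchange of factors on $\tilde N\times_{\mathbb Z/2}\tilde N$. It carries the line bundle $L$ of the diagonal action, and the line bundle $\lambda$ induced from the Möbius bundle on the circle. Note that $2\lambda=2$.

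Pull back the equation $TN+\rho\xi=n$ to the double cover $(\tilde N\times_{\mathbb Z/2}\tilde N)\times S^1$ of $W$, and take its direct image on $W$. This gives
$$TW+\rho\xi'=n(1+\lambda)+1.$$
If $e$ is even then so is $n$, and $W$ is a $(2n+1,2e+1)$-manifold. If $e$ is odd, the right side is $2n+2-\lambda$. The zero set $W'$ of a generic section of $L\lambda$ then satisfies $TW'+\rho(\xi'+\lambda)=2n+2$. In both cases the defect is $2\delta$.

It remains to identify the bordism class. The manifold $W$ is a natural double cover of the extended square $N\times N\times_{\mathbb Z/2}S^1$. Extended squares are well defined on bordism classes, so the class of $(W,L,\lambda)$ depends only on that of $(N,L)$. We may therefore calculate with $N=\mathbb RP^e$.

In that case $TW=(e+1)L(1+\lambda)-\lambda$. Moreover $W$ is the hypersurface $|u|=|u'|$ in the mapping torus of $[u:u']\mapsto[u':u]$ on $\mathbb RP^{2e+1}$. Since $|u|^2-|u'|^2$ is a section of $\lambda$, this hypersurface is homologous to a fibre. Characteristic numbers are thus found by making $\lambda$ trivial and evaluating on $\mathbb RP^{2e+1}$. Hence $(W,L)$ and $(W',L)$ have the numbers of $\mathbb RP^{2e+1}$ and $\mathbb RP^{2e}$ respectively. ∎

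**Lemma 3.6** *There is a model of dimension $5$ and defect $8$.*

**Proof** Consider closed 5-manifolds $N$ with line bundles $L,\ell$, a class $y\in H^2N$, and a spin structure on $\beta=1-TN-\rho(\ell-3)$. Such manifolds are orientable. Put
$$x=w_1(\ell),\qquad\kappa=w_4(\beta)+y^2+tSq^1y+t^2y.$$

A first example is $\mathbb RP^5$ with $\ell=1$ and $y=0$. Here $\beta=4-4L$, so the numbers $(\kappa t,\kappa x)$ are $(1,0)$.

For a second, let $B=\mathbb RP^2\times S^1$, with $a,b\in H^1B$ coming from the two factors. Take $x=a$, $t=a+b$ and $\zeta=T\mathbb RP^2\otimes\ell L$, so that $w(\zeta)=1+a+a^2+ab$. Let $S=S(\zeta\oplus1)$, and let $y$ be the pull-back of the Thom class of $\zeta$. Then
$$w(\beta)^{-1}=(1+a)^3\,w(\zeta)(1+a)(1+b)(1+t)^{-3}=1,$$
$$\kappa=y\big(w_2(\zeta)+tw_1(\zeta)+t^2\big)=yt^2.$$
Again $(\kappa t,\kappa x)=(1,0)$. Also $(S,L)$ bounds a disc bundle.

By surgeries on 0- and 1-spheres which preserve all the structure, turn $\mathbb RP^5\sqcup S$ into a connected manifold $N$ for which $(t,x)\colon\pi_1N\to(\mathbb Z/2)^2$ is an isomorphism. Both numbers vanish on $N$, so $\kappa=0$ by Poincaré duality.

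The only obstruction to finding a stable oriented bundle $\xi_0$ of rank 0 with $w_2(\xi_0)=y$ is a torsion element of $H^5(N;\mathbb Z)=\mathbb Z$. So $\xi_0$ exists. The bundle $\rho\xi_0$ is spin and has $w_4=y^2+tSq^1y+t^2y$. Hence $\beta-\rho\xi_0$ is spin with $w_4=0$.

Stable spin bundles over a 5-complex are classified by $p_1/2\in H^4(-;\mathbb Z)$, which reduces to $w_4$. Thus $\beta-\rho\xi_0=2\omega$, with $\omega$ of rank 0 and trivial over the 3-skeleton. The product $(L-1)\omega$ is trivial over the 4-skeleton, and so is zero since $\pi_5BO=0$. Therefore $2\omega=\rho\omega$, and
$$TN+\rho(\ell-3+\xi_0+\omega)=1.$$
So $N$ is a $(1,5)$-manifold, and $(N,L)$ is bordant to $\mathbb RP^5$. ∎

**Proof of Proposition 3.4** The two lemmas give a model of dimension $e_s$ and defect $2^{s+1}$. Lemma 3.3 gives all positive multiples of this defect, and periodicity in $n$ gives the remaining multiples. Passing to the zero set of a generic section of $L$ lowers the dimension of a model by one and preserves its defect. ∎

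**Proposition 3.7** *Let $e$ be even, with $0\le e\le d$ and $e\equiv d\bmod4$. Put $c=0,3,6,7$ according as $d-e\equiv0,4,8,12\bmod16$. Suppose that, for some $s\ge2$,*
$$2^{s+1}\mid n+e+2\qquad\text{and}\qquad e+c\le e_s.$$
*Then there is an $(n,d)$-manifold of odd Euler characteristic.*

**Proof** By Lemma 3.2 we may assume that $d-e<16$. In the four cases let $Y$ be a point, $\mathbb RP^2$, $\mathbb RP^2\times\mathbb RP^2$ or $\mathbb RP^6$. Then $Y$ has even dimension $(d-e)/2$ and odd Euler characteristic. It immerses in $\mathbb R^c$, with normal bundle $\nu$ say.

Take a model $N$ of dimension $e+c$ and defect $n+e+2$. Let $Z\subset N\times Y$ be the zero set of a generic section of $L\nu$. It has dimension $d$, and $TZ+\rho(\xi+\nu)=n$.

The unoriented bordism class of $Z$ is unchanged if $N$ is replaced by $\mathbb RP^{e+c}$. In that case the section $L\subset\mathbb R^c\oplus\mathbb R^{e+1}\to\nu$ has zero set $\mathbb P(TY\oplus\mathbb R^{e+1})$. This is a bundle of even-dimensional projective spaces over $Y$, so its Euler characteristic is odd. ∎

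**Corollary 3.8** *Let $k$ be odd and $d\ge8$ even. Suppose that $n\equiv n_0\bmod16$ with $n_0\in\{2,4,6,8\}$, but $n\not\equiv n_0\bmod Q$. Then there is an $(n,d)$-manifold of odd Euler characteristic.*

**Proof** Let $2^s$ be the largest power of 2 dividing $n-n_0$, so that $16\le2^s\le d$. Take $e=2^s-n_0-2$. Then $2^{s+1}\mid n+e+2$, and $e\equiv d\bmod4$ because $k$ is odd. Finally $e+7\le2^s+3\le e_s$. ∎

## 4 Case 1: $k$ even

**Theorem 4.1** *Let $k$ be even. If $\chi(\Delta)$ is odd and $n$ is not a power of $2$, then either $16\mid d$, or $d\equiv8\bmod16$ and $8\mid n$. In both of these cases odd Euler characteristic occurs whenever $k\ge d$.*

We begin with a formula for $\chi(\Delta)$. Complexification $MO(k)\to MU(k)$ sends $\alpha$ to a complex bordism class $[Z]\in MU_d$. Its normal Chern classes $\bar c_i$ come from the complexified universal bundle over $BO(k)$. They reduce to $\bar w_i^2$, and are torsion for odd $i$.

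**Proposition 4.2** *Let $k$ be even. If $d\equiv2\bmod4$, then $\chi(\Delta)$ is even. If $d=4j$, write $v_j=\sum_I\bar w_I$ as a sum of monomials. Then*
$$2\chi(\Delta)\equiv\pm\sum_I\bar c_I^{\,2}[Z]+2\,v_j^4\bar w_1\bar w_{k-1}[M]\pmod4,\tag{3}$$
*and the last term vanishes unless $n$ is a power of $2$.*

**Proof** We have $\chi(\Delta)\equiv v_h(\Delta)^2[\Delta]$ and $\pi^*v_h(\Delta)=\sum v_i\otimes v_{h-i}$. The kernel of $\pi^*$ consists of the multiples of $t$. Hence, for some $y$,
$$v_h(\Delta)=Pv_{h/2}+\sum_{i<h/2}[v_i,v_{h-i}]+ty,$$
where the first term is absent if $h$ is odd.

Since $w_1(\Delta)=[1,w_1]$, we have $(ty)^2=Sq^1(ty^2)=w_1(\Delta)ty^2=0$. For characteristic classes $x,x'$, Lemma 2.1(a) gives $[x^2,x'^2][\Delta]=\langle(xx'U)^2\rangle=0$. This proves the first assertion. For $d=4j$ it shows that
$$\chi(\Delta)\equiv P(v_j^2)[\Delta]=\sum_IP(\bar w_I^2)[\Delta].$$

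We evaluate these terms by Lemma 2.1(b). The product formula for classes of even degrees $p,p'$ is [18]
$$\mathcal P(uu')=\mathcal Pu\,\mathcal Pu'+2\big(Sq^{p-1}u\cdot u'Sq^1u'+uSq^1u\cdot Sq^{p'-1}u'\big).$$
Odd Steenrod squares vanish on squares, so $\mathcal P(\bar w_I^2U)=\bar c_I^{\,2}\,\mathcal PU$. Massey [11] proved that, for even $k$,
$$\mathcal PU=\tilde U^2+2\bar w_1\bar w_{k-1}U,$$
where $\tilde U$ is the twisted integral Thom class. Up to sign, $\tilde U^2$ is the pull-back of the Thom class of $MU(k)$. This proves (3).

Finally, as $k$ is even,
$$v_j^4\bar w_1\bar w_{k-1}U=\sum_{a<b}x_ax_b\left(\frac{v_j^2\,U\,(x_a+x_b)}{x_ax_b}\right)^2,$$
and Lemma 2.2 applies. ∎

Restrictions of the following kind go back to Floyd [6]. We give a proof using an elliptic genus.

**Lemma 4.3** *Let $Z$ be a closed stably complex $4j$-manifold. Suppose that every Chern number involving an odd Chern class vanishes. If $4\nmid j$, then the signature of $Z$ is even.*

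**Proof** For calculating characteristic numbers we may write the Chern roots as $\pm y_i$. Let $X(y)=y^{-2}+\cdots$ be the even Laurent series satisfying
$$X'^2=4X^3+b_2X^2+2b_4X+b_6.$$
Then $\phi=\prod y_i^2X(y_i)[Z]\in\mathbb Q[b_2,b_4,b_6]$ is homogeneous of weight $2j$, where $b_i$ has weight $i$. Put $4b_8=b_2b_6-b_4^2$, and expand $\phi$ in the basis of monomials $b_2^ib_4^\epsilon b_6^lb_8^m$ with $\epsilon\in\{0,1\}$. We claim that the coefficients lie in $\mathbb Z_{(2)}$.

Put $u=\exp y$ and $z=u+u^{-1}-2$. The Tate curve [14, Chapter V] provides the solution
$$X_0=z^{-1}+\sum_{m\ge1}q^m\sum_{l\mid m}l(u^l+u^{-l}-2)$$
of $X_0'^2=4X_0^3+X_0^2+4a_4X_0+4a_6$, where $a_4=-5q+\cdots$ and $a_6=-q+\cdots$ lie in $\mathbb Z[[q]]$. Specialize to $X=X_0-r$, with $r$ an indeterminate.

Now $zX\in1+z\,\mathbb Z[z,r][[q]]$, and the Todd class is $\prod y_i^2/z_i$. The elementary symmetric functions of the $z_i$ are Chern characters of integral combinations of exterior powers of $TZ$. So Riemann–Roch shows that $\phi$ specializes to an element of $\mathbb Z[r][[q]]$.

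The $b_i$ also specialize into this ring. Modulo 2 they become
$$b_2=1,\qquad b_4=r,\qquad b_6=r^2,\qquad b_8=r^3+r^4+a_6+a_4^2.$$
Since $a_6+a_4^2\equiv q+\cdots$, the basis monomials of a given weight remain linearly independent modulo 2. This proves the claim.

The signature is the value of $\phi$ for $X=\coth^2y$, where $(b_2,b_4,b_6,b_8)=(-8,2,0,-1)$. The only basis monomials with odd value are the powers of $b_8$, and these occur only if $4\mid j$. ∎

For existence we need one further manifold.

**Proposition 4.4** *If $8\mid n$, there is an $(n,8)$-manifold of odd Euler characteristic.*

We postpone the proof and first deduce the theorem.

**Proof of Theorem 4.1** Existence follows from Proposition 4.4 and Lemmas 3.1 and 3.2.

Suppose that $n$ is not a power of 2. By Proposition 4.2 we may assume that $d=4j$, and then $2\chi(\Delta)\equiv\pm\sum\bar c_I^{\,2}[Z]\bmod4$. If $j$ is odd, every $\bar c_I$ is torsion and $\chi(\Delta)$ is even.

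There remains the case $j\equiv2\bmod4$, $n\equiv4\bmod8$. The $K$-theory Thom class of $MU(k)$ is given by the Koszul complex, and so restricts on $MO(k)$ to the complexification of a real class. The same holds for its products with exterior powers of the universal bundle. Hence all $K$-theory characteristic numbers of $Z$ lie in the image of $\widetilde{KO}(S^n)\to\tilde K(S^n)$, which is $2\mathbb Z$.

The Hattori–Stong theorem [7, 15] says that a class in $MU_d\otimes\mathbb Q$ with integral $K$-theory numbers lies in $MU_d$. So $[Z]=2[Z']$ for some $Z'$. The class $\sum\bar c_I$ reduces to $v_{2j}(Z')$, and therefore
$$\chi(\Delta)\equiv\sum_I\bar c_I^{\,2}[Z']\equiv v_{2j}^2[Z']\equiv\operatorname{sign}Z'\pmod2.$$
This is zero by Lemma 4.3. ∎

**Proof of Proposition 4.4** We construct a $(0,8)$-manifold by removing the fixed set of an involution, and then change $n$.

*The involution.* Let $X=G_2(\mathbb C^4)\sqcup(\mathbb CP^1)^4$, with complex conjugation. Its signature is $\pm2$. Equivariantly $TX=(1+\sigma)\eta$. On the first component $\eta=2V^*-\mathfrak u$, by (2). On the second we take $\eta=\sum(H_i-1)+3(1-\sigma)$, where the $H_i$ are the Hopf bundles.

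The fixed set is $F=G_2(\mathbb R^4)\sqcup(\mathbb RP^1)^4$. Let $\nu$ be its normal bundle and write $\eta|_F=\eta_++\sigma\eta_-$. A choice of stable equivariant isomorphism $TX\cong(1+\sigma)\eta$ gives stable isomorphisms
$$TF\cong\eta_++\eta_-\cong\nu.\tag{4}$$

On $G_2(\mathbb R^4)$, with tautological bundle $\gamma$, we have $\eta_+=2\gamma-\det\gamma$. Write $w(\gamma)=1+x+y$, so that $x^3=0$ and $y^2\ne0$. Then $w(F)=1+x^2$ and $w(\eta_+)=1+x+y^2$. On the torus, $w(F)=1$ and $w(\eta_+)=\prod(1+a_i)$, with $a_i$ the standard generators.

On each component, therefore, $\eta_+$ has rank 3 and the only non-zero characteristic number is $w_4(\eta_+)$. Hence $F$ bounds a 5-manifold $G$ over which $\eta_+$ extends. Extend $\eta_-$ as $TG-1-\eta_+$.

*Removing the fixed set.* For large $p$ put $\zeta=TG\oplus\mathbb R^{p-1}$. By (4), $\zeta|_F\cong\nu\oplus\mathbb R^p$. Projection to $\mathbb R^p$ is a section of $pL$ over $\mathbb P(\zeta|_F)$, where $L$ is the tautological line bundle. Extend it generically over $\mathbb P(\zeta)$. The zero set $N_1$ is an 8-manifold with boundary $\mathbb P(\nu)$, and
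$$TN_1=TG+L\zeta-1-pL=\rho(\eta_++L\eta_-).$$
On the boundary this is the isomorphism obtained from (4). It thus matches the one on $N_0=(X\setminus\operatorname{int}D(\nu))/(\mathbb Z/2)$. So $N=N_0\cup N_1$ is a $(0,8)$-manifold. It is oriented, since $k=-4$ is even.

The section gives a map $S(\zeta)\to\mathbb R^p$. Extend this over $D(\zeta)$, transversely to 0 and agreeing with the projection over $F$. The zero set is an oriented null-bordism of $\tilde N_1\cup -D(\nu)$. Hence $\operatorname{sign}\tilde N=\operatorname{sign}X=\pm2$. It follows that $\operatorname{sign}N=\pm1$ and $\chi(N)$ is odd.

*Changing $n$.* By Lemma 3.3 and Proposition 3.4, it suffices to make $L$ come from $\mathbb RP^5$ by a bordism of $(0,8)$-manifolds. Here we include a choice of stable isomorphism in the structure. The bordism groups are then those of the Thom spectrum of $\rho\xi$ over $B=BO\times\mathbb RP^\infty$. The obstruction is the class of the zero set of $6L$, which is a $(6,2)$-manifold with $k=2$.

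For $k=2$ the bundle $\rho\xi$ is orientable, with $w_2=t^2+tx+x^2$, where now $x=w_1(\xi)$. Consider the Atiyah–Hirzebruch spectral sequence $H_*(B;\pi_*^S)$. The differentials $d_2$ into $H_0(B;\pi_2^S)$ and $H_1(B;\pi_1^S)$ are dual to multiplication by $w_2$. The first is onto since $w_2\ne0$. The second is onto since, for each non-zero $a\in H^1B$, some map $\mathbb RP^3\to B$ detects $aw_2$.

So the bordism group of $(6,2)$-manifolds embeds in $H_2(B;\mathbb Z)$, which is detected by $tx$ and $w_2(\xi)$. On an orientable surface $t^2$, $x^2$ and the normal class $w_2(\rho\xi)$ all vanish, so $tx=0$. The obstruction is therefore the single number $t^6w_2(\xi)[N]$.

If this is non-zero, add to $G$ the closed component $G'=SU(3)/SO(3)$, with $\eta_+=TG'-2$ and $\eta_-=1$. On the new component of $N$ we have $w_2(\xi)=\bar w_2(G')+t^2$. The number changes by $(\bar w_3\bar w_2+\bar w_5)[G']=1$, and the signature calculation is unaffected. ∎

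**Proof of Theorem 1.2 for even $k$** By Theorem 4.1, odd Euler characteristic requires $k+2=2^r$. In that case $M=\mathbb RP^{2^r+2}$ immerses in $\mathbb R^{2^{r+1}}$ by Sanderson [13]. Its normal class is $(1+x)^{k-1}$, so (3) gives $\chi(\Delta)\equiv\bar w_1^5\bar w_{k-1}[M]=1$. ∎

## 5 Case 2: $k$ odd and $d\equiv2\bmod4$

**Theorem 5.1** *Let $k$ be odd and $d\equiv2\bmod4$, so that $4\mid n$. If $n_2>d+2$, then*
$$\chi(\Delta)\equiv\sum_{i<h}w_iw_{d-i}\bar w_k[M]\pmod2,\tag{5}$$
*and this vanishes unless $n$ is a power of $2$. If $n_2\le d+2$, $k\ge d$ and $(n,d)$ is not exceptional, then odd Euler characteristic occurs.*

**Proof** Suppose that $n_2>d+2$. By (1),
$$w_d(\Delta)=\sum_{l=0}^h\binom{l-n/2}{2l}t^{2l}Pw_{h-l}+\sum_{i<h}[w_i,w_{d-i}].$$
We show that every term of the first sum vanishes on $[\Delta]$.

If $l$ is odd, let $2^b$ be the lowest power of 2 absent from its binary expansion. Since $l<n_2/2-1$, we have $2^b<n_2/2$. So this digit is absent from $l-n/2$ and present in $2l$, and the binomial coefficient is even.

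If $l>0$ is even, then $h-l$ is odd. Since $w_1(\Delta)=t+[1,w_1]$,
$$t^{2l}Pw_{h-l}=w_1(\Delta)\,t^{2l-1}Pw_{h-l}=Sq^1(t^{2l-1}Pw_{h-l})=0.$$

For $l=0$, note that $w_iU=Sq^1(w_{i-1}U)$ for odd $i$. So $w_hU$ is the reduction of an integral torsion class. Its Pontrjagin square vanishes on $\alpha$, and $Pw_h[\Delta]=0$ by Lemma 2.1(b).

Formula (5) now follows from Lemma 2.1(a).

Next consider the terms $w_iU\cdot w_{d-i}U$ of (5). For odd $i$ both factors, and hence their product, lie in the image of $Sq^1$. Also $\binom i2+\binom{d-i}2$ is odd exactly when $i$ is even. Putting $X_a=x_a/(1+x_a)$, we obtain
$$\chi(\Delta)\equiv\Big\langle U^2\sum_{i=0}^d\binom i2w_iw_{d-i}\Big\rangle=\Big\langle U^2w^2\sum_{a\le b}X_aX_b\Big\rangle.$$
The last equality comes from the coefficient of $\epsilon^2$ in $\prod(1+(1+\epsilon)x_a)^{-1}$.

Now $X_a=(x_a+x_a^2)/(1+x_a)^2$. So the degree $n$ part of the last class is the sum of a square $(yU)^2$ and $\sum_{a<b}x_ax_bF_{ab}^2$, where $F_{ab}$ is the degree $n/2-1$ part of $Uw/((1+x_a)(1+x_b))$. By Lemma 2.2 it vanishes on $\alpha$ unless $n$ is a power of 2.

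For existence, apply Proposition 3.7 with the following choices.

| $n$ | $d\bmod16$ | $e$ | $s$ |
|---|---|---|---|
| $n_2\ge16$ | $2,6,10,14$ | $n_2-2$ | $\log_2n_2$ |
| $12\bmod16$ | $2,6,10,14$ | $2$ | $3$ |
| $8\bmod16$ | $6,10$ | $6$ | $3$ |
| $4\bmod16$ | $2,6$ | $2$ | $2$ |
| $4\bmod16$ | $10$ | $10$ | $3$ |

The remaining pairs are congruent modulo 16 to $(4,14)$, $(8,14)$ or $(8,2)$. Corollary 3.8 covers them unless they are exceptional. Lemma 3.1 then provides the immersions. ∎

## 6 Case 3: $k$ odd and $d\equiv0\bmod4$

Here $n_2=2$ and every pair is admissible.

**Theorem 6.1** *Let $k$ be odd and $4\mid d$. Odd Euler characteristic occurs if $k\ge d$ and $(n,d)$ is not exceptional. For $d=4$ it occurs for every odd $k$.*

**Proof** Lemma 3.2 covers $16\mid d$. Otherwise use Proposition 3.7 as follows.

| $n\bmod16$ | $d\bmod16$ | $e$ | $s$ |
|---|---|---|---|
| $14$ | $4,8,12$ | $0$ | $3$ |
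| $10$ | $4,8,12$ | $4$ | $3$ |
| $6$ | $4$ | $0$ | $2$ |
| $6$ | $8$ | $8$ | $3$ |
| $2$ | $4$ | $4$ | $2$ |

The remaining pairs are congruent modulo 16 to $(2,8)$, $(2,12)$ or $(6,12)$. Corollary 3.8 covers them unless they are exceptional. Now apply Lemma 3.1.

For $d=4$ this leaves $k=1$ and $k=3$, where we can exhibit $k$-plane bundles $\xi$. For $k=3$ take $\mathbb RP^4$, with $L$ tautological and $\xi$ trivial. For $k=1$ take $\mathbb RP^2\times\mathbb RP^2$, with $\xi=\ell_1$ and $L=\ell_1\ell_2$, where $\ell_1,\ell_2$ are the tautological bundles. ∎

This completes the proofs of Theorems 1.1 and 1.2.

## 7 Comparison with earlier results

For $d=2$, Theorem 1.1(a) is the non-existence half of the main theorem of [2]. Formula (5) becomes its formula $\chi(\Delta)\equiv\bar w_2\bar w_k[M]$ for $k\equiv3\bmod4$. Lemma 2.1(b) takes the place of the mapping cone argument in [2], and Lemma 2.2 takes the place of Brown's embedding theorem [3]. The existence of examples with $d=2$ and $n$ a power of 2 is due to [2] and is not reproved here.

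The earlier results in higher dimensions known to us concern special situations. Eccles [5] treats immersions of spheres. Szűcs [17] computes oriented bordism classes of multiple point manifolds of oriented immersions. Asadi-Golmankhaneh [1] shows that $\Delta$ bounds when $d=5$ and $k>5$ is odd. Lemma 3.5 adapts the extended square construction used in [3] to manifolds with a free involution.

Our results fall short of a classification for all $(k,d)$ in three places.

1. We do not know whether the exceptional pairs occur. For each $d$ they lie in at most two residue classes of $n$ modulo $Q$.
2. When $d\ge6$, $n$ is a power of 2 and $(n,d)$ is not admissible, formulae (3) and (5) express the parity of $\chi(\Delta)$ as a Stiefel–Whitney number of $M$. We have not decided whether that number can be non-zero.
3. For $d\ge6$ we assert existence only when $k\ge d$. In small codimension, self-intersection problems are known to involve the Kervaire invariant [4].
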